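# Quantization of non-commutative crepant resolutions and a Bott type theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every graded non-commutative crepant resolution of an isolated singularity of dimension at least four follows any filtered quantization of the singularity. For square matrices of size at least three and rank at most one, we classify the resulting algebras at every central parameter and find that they are all derived equivalent. This gives a sign rule for the Hilbert polynomials of the summands of an arbitrary resolution.As an application, a vector bundle $E$ on projective space with $H^{>0}(\mathcal{E}nd(E)(m))=0$ for all $m\ge 0$ has natural cohomology.

## 1. Introduction

Throughout, $k$ is algebraically closed of characteristic zero. Modules over non-commutative rings are right modules unless stated otherwise.

### 1.1. Preliminaries on non-commutative resolutions

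Let $R$ be a normal Gorenstein domain. A non-zero finitely generated reflexive module $N$ is *modifying* if $\operatorname{End}_R(N)$ is maximal Cohen–Macaulay. If this algebra also has finite global dimension, it is a *non-commutative crepant resolution* (NCCR) [VdB2].

Špenko and Van den Bergh [ŠVdB] construct NCCRs of many quotient singularities from modules of covariants. Two conjectures of Van den Bergh go beyond their construction:

1. every Gorenstein toric ring has an NCCR (see [HN] for recent work);
2. all NCCRs of a given ring are derived equivalent.

The second holds in dimension three [IW]. In higher dimension, iterated mutation produces summands of large rank, and an arbitrary NCCR is hard to control.

This paper settles neither conjecture, and its scope is narrower than that of [ŠVdB]. It gives a method for controlling arbitrary NCCRs in high dimension, and proves a quantized form of the second conjecture for one family of examples from [ŠVdB].

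### 1.2. A general result

Let $R$ be a finitely generated connected graded Gorenstein domain of dimension $d\ge4$ whose punctured spectrum $U$ is smooth. A *quantization* of $R$ is an $\mathbb N$-filtered algebra $A$ with $\operatorname{gr}A=R$.

**Theorem 1.2.1.** (See §2 below.) *Let $N$ be a graded modifying $R$-module. There is an $A$-module $\tilde N$ with a good filtration such that $\operatorname{gr}\tilde N$ has finite colength in $N$, and $B=\operatorname{End}_A(\tilde N)$ satisfies $\operatorname{gr}B=\operatorname{End}_R(N)$. It may be chosen compatibly with a given graded direct sum decomposition of $N$.*

*Let $\Sigma\subset A-\{0\}$ be a central multiplicative set such that every finite dimensional $A$-module is $\Sigma$-torsion. Then:*

1. *$\tilde N_\Sigma$ is a generator for $A_\Sigma$, and $\operatorname{Ext}^{>0}_{A_\Sigma}(\tilde N_\Sigma,A_\Sigma)=0$.*
2. *$\operatorname{Ext}^i_{A_\Sigma}(\tilde N_\Sigma,\tilde N_\Sigma)=0$ for $1\le i\le d-2$.*
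3. *If $N$ gives an NCCR, then $B$ and $B_\Sigma$ have finite global dimension.*

We do not assume that $N$ is Cohen–Macaulay or has a free summand. It acquires the analogues of both properties after quantization and localization.

### 1.3. Determinantal varieties

Fix $n\ge3$. Give $S=k[x_1,\dots,x_n,y_1,\dots,y_n]$ the weight grading in which each $x_a$ has weight $1$ and each $y_a$ has weight $-1$. Then $R=S_0$ is the coordinate ring of the $n\times n$ matrices of rank at most one, and $d=2n-1$. We grade $R$ by total degree. Its standard NCCR is given by $S_0\oplus\dots\oplus S_{n-1}$ [BLVdB, ŠVdB].

The Weyl algebra $D=k\langle x_a,\partial_a\rangle$, with the Bernstein filtration, has a corresponding weight grading. Thus $A=D_0$ quantizes $R$. The element $\theta=\sum_a x_a\partial_a$ is central in $A$, so we may localize at primes of $k[\theta]$.

**Theorem 1.3.1.** (See §4.1 below.) *Let $B$ and $B'$ be the quantizations of any two graded NCCRs of $R$. Then $B_{\mathfrak q}$ and $B'_{\mathfrak q}$ are derived equivalent for every prime $\mathfrak q\subset k[\theta]$. More precisely, put $\mathfrak p=(\theta+1)$ and $P=(D_1)_{\mathfrak p}$.*

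1. *If $\mathfrak q=(\theta-j)$ with $j\in\mathbb Z$, then $B_{\mathfrak q}$ is Morita equivalent to*
$$\operatorname{End}_{A_{\mathfrak p}}(A_{\mathfrak p}\oplus\Omega^\kappa P)$$
*for some $0\le\kappa<2n-2$, where $\Omega$ denotes the syzygy.*
2. *For all other $\mathfrak q$, it is Morita equivalent to $A_{\mathfrak q}$.*

There is a consequence that does not mention quantization. The variety $U$ is the complement of the zero section in the total space $Z$ of $\mathcal O(-1)^n$ over $\mathbb P^{n-1}$. The projection $\rho:U\to\mathbb P^{n-1}$ satisfies $\rho^*\mathcal O(i)=S_i|_U$. It induces an isomorphism on $K_0$, because $(1-[\mathcal O(1)])^n=0$. So a finitely generated $R$-module $N$ has a *Hilbert polynomial*
$$p_N(t)=\chi(\mathbb P^{n-1},\xi(t)),\qquad\text{where }\rho^*\xi=[N|_U].$$

**Theorem 1.3.2.** (See §4.1 below.) *Let $N=\bigoplus_l N_l$ be a graded modifying $R$-module, and let $j\in\mathbb Z$. Then the integers $p_{N_l}(j)$ are all non-negative or all non-positive. If $N$ gives an NCCR, they are not all zero. In particular, $p_N$ then has no integer root.*

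For sums of rank one modules the sign rule follows from Bott's formula for line bundles. The theorem covers summands of any rank, and needs no derived equivalence with $Z$.

### 1.4. Vector bundles on projective space

**Theorem 1.4.1.** (See §4.2 below.) *Let $E$ be a vector bundle on $\mathbb P^{n-1}$, $n\ge3$, such that $H^i(\mathcal{E}nd(E)(m))=0$ for all $i>0$ and $m\ge0$. Then for each $j\in\mathbb Z$, at most one of the groups $H^q(E(j))$ is non-zero.*

The bundle need not be indecomposable or exceptional, or belong to a full collection.

### 1.5. Related work

Lifting bundles to a quantization by cohomology vanishing is familiar from the work of Bezrukavnikov and Kaledin; see [Ka]. The algebra $A$ and its singular parameters were studied in [VdB1, MVdB]. The computations in §3 are of that kind, and we include their proofs.

The periodic complex in Lemma 3.4 quantizes the spliced Koszul complexes that underlie the mutations in [Ha]. Theorem 1.3.2 is analogous to sign coherence in 2-Calabi–Yau categories [DK]. For exceptional bundles on $\mathbb P^2$, natural cohomology goes back to Drezet.

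## 2. Quantizing modifying modules

We use the notation of §1.2. Let $\mathbf A$ be the Rees algebra of $A$. It has a central regular element $\hbar$ of degree one, with $\mathbf A/\hbar=R$ and $\mathbf A/(\hbar-1)=A$. *Dehomogenization* is the exact functor $M\mapsto M/(\hbar-1)$ on graded modules. Inverse limits of graded modules are taken degreewise.

Call a graded $\mathbf A$-module *small* if it is finitely generated over $k[\hbar]$. Its dehomogenization is then finite dimensional. By Nakayama's lemma, $M$ is small as soon as it is bounded below and $M/\hbar$ is finite dimensional.

**Lemma 2.1.** *Let $C$ be a complex of graded $k[\hbar]$-modules whose terms are torsion free and satisfy $C^i=\varprojlim C^i/\hbar^m$.*

1. *The map $H^i(C)/\hbar\to H^i(C/\hbar)$ is injective. Its cokernel is, up to shift, the kernel of $\hbar$ on $H^{i+1}(C)$.*
2. *If $H^i(C/\hbar)$ vanishes in internal degrees $\le e$, then so does $H^i(C)$.*

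*Proof.* Part (1) is the long exact sequence for multiplication by $\hbar$.

For (2), write a cocycle of internal degree $\le e$ as $z=db_0+\hbar z_1$. Then $z_1$ is a cocycle of smaller internal degree. Iterating and using completeness gives $z=d(\sum_m\hbar^m b_m)$. ∎

*Proof of Theorem 1.2.1.* The module $\operatorname{End}_R(N)$ is locally free on $U$. Hence so is $N$, by [AG, Theorem 4.4]. For $1\le i\le d-2$ we therefore have
$$\dim_k H^i(U,N)<\infty,\qquad H^i(U,\mathcal{E}nd\,N)=0.\tag{2.1}$$
The first statement follows from local duality, and the second from the depth of $\operatorname{End}_R(N)$.

*Step 1: lifting on $U$.* All commutators in $\mathbf A$ are divisible by $\hbar$. So for homogeneous $f\in R$ of positive degree, the homogeneous lifts to $\mathbf A/\hbar^m$ of the powers of $f$ form an Ore set. The localizations define a sheaf $\mathcal A_m$ of graded rings on $\operatorname{Proj}R$, flat over $k[\hbar]/\hbar^m$. The sheaf $\mathcal A_1$ is the direct image of $\mathcal O_U$.

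The module $N$ defines a locally projective graded $\mathcal A_1$-module $\mathcal N_1$. Projective modules and their isomorphisms lift over nilpotent extensions. Consequently, the obstruction to extending a lift $\mathcal N_m$ to $\mathcal A_{m+1}$ lies in a graded piece of $H^2(U,\mathcal{E}nd\,N)$. The extensions form a torsor under a graded piece of $H^1(U,\mathcal{E}nd\,N)$.

Both groups vanish, since $d\ge4$. We obtain a compatible system $\mathcal N=(\mathcal N_m)_m$, unique up to isomorphism. If $N$ is a direct sum, we may lift each summand separately.

*Step 2: global sections.* Fix a finite cover of $\operatorname{Proj}R$ by standard affine opens. Let $\check C$ be the inverse limit of the Čech complexes of the $\mathcal N_m$. It satisfies the hypotheses of Lemma 2.1, and $\check C/\hbar$ computes $R\Gamma(U,N)$. By that lemma and (2.1),
$$H^i(\check C)\text{ is small for }1\le i\le d-2.\tag{2.2}$$

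Likewise $\mathbf N=H^0(\check C)$ is bounded below and $\hbar$-torsion free, and $\mathbf N/\hbar$ embeds in $N$. The cokernel lies in the $\hbar$-torsion of $H^1(\check C)$, so it is finite dimensional. Thus $\mathbf N$ is finitely generated. Let $\tilde N$ be its dehomogenization.

The map $\mathbf N\otimes_{\mathbf A}\mathcal A_m\to\mathcal N_m$ is an isomorphism, since both sides are flat over $k[\hbar]/\hbar^m$ and it is an isomorphism modulo $\hbar$. It follows that
$$\mathbf B:=\operatorname{End}_{\mathbf A}(\mathbf N)=\varprojlim\operatorname{End}(\mathcal N_m).\tag{2.3}$$

*Step 3: self-extensions.* Let $F\to\mathbf N$ be a resolution by finitely generated graded free modules. Lemma 2.1 applies to $\operatorname{Hom}_{\mathbf A}(F,\check C)$. Its reduction modulo $\hbar$ computes
$$R\operatorname{Hom}_R(\mathbf N/\hbar,R\Gamma(U,N))=R\Gamma(U,\mathcal{E}nd\,N).$$
Hence its cohomology vanishes in degrees $1,\dots,d-2$. In degree zero the cohomology is $\mathbf B$, which is therefore bounded below and satisfies $\mathbf B/\hbar=\operatorname{End}_R(N)$.

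This gives the assertion about $\operatorname{gr}B$. It also gives (3): the filtration on $B$ is exhaustive and bounded below, so $\operatorname{gldim}B\le\operatorname{gldim}\operatorname{gr}B$.

Cohomology in degrees $\le d-2$ is unchanged if we replace $\check C$ by $\tau_{\le d-2}\check C$. So
$$\operatorname{Ext}^i_{\mathbf A}(\mathbf N,\tau_{\le d-2}\check C)=0\qquad(1\le i\le d-2).$$
Now dehomogenize and localize at $\Sigma$. By (2.2), the second argument becomes quasi-isomorphic to $\tilde N_\Sigma$. This proves (2).

*Step 4: maps to $A$.* For $i>0$, the module $\operatorname{Ext}^i_R(\mathbf N/\hbar,R)$ has finite length. So $\operatorname{Ext}^i_{\mathbf A}(\mathbf N,\mathbf A)$ is a small left module. Finite dimensional left modules are $\Sigma$-torsion by vector space duality. This gives the vanishing in (1).

By Lemma 2.1, the image of $\operatorname{Hom}_{\mathbf A}(\mathbf N,\mathbf A)$ in $\operatorname{Hom}_R(\mathbf N/\hbar,R)$ has finite colength. Since $N|_U$ is a non-zero vector bundle, the trace ideal of $\mathbf N$ maps onto an ideal of finite codimension in $R$. The quotient of $\mathbf A$ by this trace ideal is therefore small. Hence $\tilde N_\Sigma$ is a generator. ∎

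## 3. The quantized determinantal variety

We now use the notation of §1.3. We have $\operatorname{gr}D_i=S_i$, and
$$\theta z=z(\theta+i)\qquad(z\in D_i).\tag{3.1}$$
Localization of $D_i$ always refers to the right action of $\theta$.

**Lemma 3.1.** *On a finite dimensional simple $A$-module, $\theta$ acts by an integer that is $\ge0$ or $\le-n$.*

*Proof.* By duality we may treat left modules. The elements $e_{ab}=x_a\partial_b$ generate $A$ and span a copy of $\mathfrak{gl}_n$. Take a highest weight vector, of weight $(h_1,\dots,h_n)$.

For $a<b$ we have $h_a-h_b\in\mathbb N$. The identity $e_{ba}e_{ab}=(e_{aa}+1)e_{bb}$ gives $(h_a+1)h_b=0$. If $h_1\ne-1$, then $h_2=\dots=h_n=0$ and $h_1\in\mathbb N$. If $h_1=-1$, then every $h_b$ is an integer $\le-1$. Finally, $\theta$ acts by $\sum_b h_b$. ∎

Left multiplication by the $x_a$, respectively the $\partial_a$, gives Koszul complexes of right $A$-modules
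$$0\to D_{i-n}\to D_{i-n+1}^{\,n}\to\cdots\to D_{i-1}^{\,n}\to D_i\to0\qquad(i\ge1),\tag{3.2}$$
$$0\to D_{i+n}\to D_{i+n-1}^{\,n}\to\cdots\to D_{i+1}^{\,n}\to D_i\to0\qquad(i\le-1).\tag{3.3}$$
They are exact because their associated graded complexes are. Indeed, $k[y]$ has no positive weights and $k[x]$ has no negative weights.

**Lemma 3.2.** *The modules $D_{2-n},\dots,D_0,D_1$ generate $D^b(\operatorname{mod}A)$ under shifts and cones.*

*Proof.* Let $X$ be a finitely generated $A$-module. Choose a good filtration on $X\otimes_A D$ compatible with weights. Its associated graded module has a finite bigraded free resolution over $S$. This lifts to a finite weight graded free resolution over $D$.

The weight zero part is a finite resolution of $X$ by sums of modules $D_i$. Now (3.2) and (3.3) reduce the range of $i$ to the stated one. ∎

**Lemma 3.3.** *The modules $(D_i)_{\mathfrak p}$ are projective for $2-n\le i\le0$. If $\mathfrak q$ is not of the form $(\theta-j)$ with $j\in\mathbb Z$, then all $(D_i)_{\mathfrak q}$ are projective.*

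*Proof.* For a word $w=(a_1,\dots,a_i)$ put $x_w=x_{a_1}\cdots x_{a_i}$, and define $\partial_w$ similarly. Summing over words of length $i$ and using (3.1), we find
$$\sum_w\partial_w(x_wz)=z\prod_{l=1}^i(\theta+n-l)\quad(z\in D_{-i}),$$
$$\sum_w x_w(\partial_wz)=z\prod_{l=1}^i(\theta+l)\quad(z\in D_i).$$
In each case the map on the left factors through a free $A$-module. So the module becomes projective when the polynomial on the right is inverted. The first polynomial is non-zero at $\theta=-1$ for $i\le n-2$, and both polynomials have only integer roots. ∎

The ring $A$ is noetherian and has finite injective dimension on both sides, because $\operatorname{gr}A$ does. The same holds for its central localizations. Put
$$\mathcal S=D^b(\operatorname{mod}A_{\mathfrak p})/\operatorname{Perf}(A_{\mathfrak p}).$$
By Buchweitz's theorem [Bu], $\mathcal S$ is the stable category of finitely generated modules $X$ with $\operatorname{Ext}^{>0}(X,A_{\mathfrak p})=0$. For such modules, $\mathcal S(X,Y[i])=\operatorname{Ext}^i(X,Y)$ when $i>0$.

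**Lemma 3.4.** *We have $P[2n-2]\cong P$, and*
$$\mathcal S(P,P[i])=\begin{cases}k&\text{if }2n-2\text{ divides }i,\\0&\text{otherwise.}\end{cases}$$
*Every object of $\mathcal S$ is a finite direct sum of shifts of $P$.*

*Proof.* The module $S_1$ is maximal Cohen–Macaulay and is invertible on $U$. Hence $\operatorname{Ext}_R^{>0}(S_1,R)=0$, and
$$\operatorname{Ext}_R^i(S_1,S_1)=H^i(U,\mathcal O_U)=0\qquad(1\le i\le 2n-3).$$
These vanishing statements pass to $D_1$ by the spectral sequence of the filtration, and then to $P$.

Since $\operatorname{Hom}_R(S_1,S_j)=S_{j-1}$, comparison of associated graded spaces gives $\operatorname{Hom}_A(D_1,D_j)=D_{j-1}$, acting by left multiplication. So the stable endomorphism ring of $D_1$ is $A/D_1D_{-1}$.

The ideal $D_1D_{-1}$ contains the generators $e_{ab}$ of $A$. It is proper, since it annihilates the constants in $k[x]$. Thus the quotient is $k$. Left multiplication by $\theta$ is zero in this quotient, so right multiplication by $\theta$ equals $-1$, by (3.1). Therefore $\mathcal S(P,P)=k$.

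Take $i=1$ in (3.2) and $i=1-n$ in (3.3). By Lemma 3.3, the $n-1$ middle terms of each sequence are projective at $\mathfrak p$. Splicing the sequences gives $P\cong P[2n-2]$. The formula for morphisms follows.

By that formula, every morphism between finite sums of shifts of $P$ is isomorphic to a direct sum of identity maps and zero maps. These sums are therefore closed under cones. By Lemmas 3.2 and 3.3, they exhaust $\mathcal S$. ∎

Since the period is even, $K_0(\mathcal S)=\mathbb Z$, with $[P]=1$.

**Lemma 3.5.** *If $X$ is an $A$-module with a good filtration, then the class of $X_{\mathfrak p}$ in $K_0(\mathcal S)$ is $p_{\operatorname{gr}X}(-1)$.*

*Proof.* Both sides are additive functions of $X$, independent of the good filtration. By Lemma 3.2 it suffices to compare them on $D_i$ for $2-n\le i\le1$. The right side is then $\chi(\mathcal O(i-1))$. Both sides equal $1$ for $i=1$ and vanish for the other values. ∎

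## 4. Proofs of the main results

### 4.1. Proof of Theorems 1.3.1 and 1.3.2

Let $N=\bigoplus_lN_l$ be a graded modifying module.

*The parameter $j=-1$.* By Lemma 3.1, Theorem 1.2.1 applies with $\Sigma=k[\theta]-\mathfrak p$. By Lemma 3.4, $\tilde N_{\mathfrak p}$ is a sum of shifts of $P$ in $\mathcal S$.

If two shifts occurred that are incongruent modulo $2n-2$, then $\tilde N_{\mathfrak p}$ would have a non-zero self-extension in some degree between $1$ and $2n-3=d-2$. This contradicts Theorem 1.2.1(2). Hence there are a single $\kappa\in\{0,\dots,2n-3\}$ and integers $m_l\ge0$ such that
$$(\tilde N_l)_{\mathfrak p}\cong P[-\kappa]^{\oplus m_l}\quad\text{in }\mathcal S.\tag{4.1}$$
Since $\operatorname{gr}\tilde N_l$ and $N_l$ agree on $U$, Lemma 3.5 gives
$$p_{N_l}(-1)=(-1)^\kappa m_l.$$
This is the sign rule.

Now suppose that $N$ gives an NCCR. If all $m_l$ were zero, then $\tilde N_{\mathfrak p}$ would be a projective generator. Then $A_{\mathfrak p}$ would be Morita equivalent to $B_{\mathfrak p}$, and so would have finite global dimension. This is impossible, since $\mathcal S\ne0$.

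So some $m_l$ is positive. Since $\tilde N_{\mathfrak p}$ is a generator, (4.1) yields
$$\operatorname{add}\tilde N_{\mathfrak p}=\operatorname{add}(A_{\mathfrak p}\oplus\Omega^\kappa P).$$
This proves Theorem 1.3.1(1) for $j=-1$.

*Other integer parameters.* The Rees bimodule of $D_i$ localizes to an $\mathcal A_m$-bimodule. It is invertible, since its reduction modulo $\hbar$ is the line bundle $S_i|_U$. Tensoring $\mathcal N$ with these bimodules gives the lift of the modifying module $N\langle i\rangle=(N\otimes_RS_i)^{**}$.

By (2.3), this does not change the algebra $B$. By (3.1), the old and new central elements satisfy $\theta_{\rm old}=\theta_{\rm new}+i$. Moreover $p_{N\langle i\rangle}(t)=p_N(t+i)$. Applying the case $j=-1$ to $N\langle j+1\rangle$ proves Theorems 1.3.1(1) and 1.3.2 for every $j$.

*The remaining primes.* By Lemmas 3.2 and 3.3, every finitely generated $A_{\mathfrak q}$-module has finite projective dimension. Theorem 1.2.1 applies by Lemma 3.1, and its part (1) shows that $\tilde N_{\mathfrak q}$ is a projective generator. This proves Theorem 1.3.1(2).

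*Derived equivalence.* We use the following theorem of Hu and Xi [HX]. Let $0\to X\to Q\to Y\to0$ be exact with $Q\in\operatorname{add}M$. If the two maps are respectively left and right $\operatorname{add}M$-approximations, then $\operatorname{End}(M\oplus X)$ and $\operatorname{End}(M\oplus Y)$ are derived equivalent.

With $M=A_{\mathfrak p}$, this applies to the sequences
$$0\to\Omega^{\kappa+1}P\to Q\to\Omega^\kappa P\to0$$
with $Q$ projective, because $\operatorname{Ext}^1(\Omega^\kappa P,A_{\mathfrak p})=0$. Hence all the algebras in Theorem 1.3.1(1) are derived equivalent. ∎

### 4.2. Proof of Theorem 1.4.1

The hypothesis is unchanged by twisting $E$, so it suffices to treat $j=-1$.

Let $E_Z$ be the pullback of $E$ to $Z$. By hypothesis,
$$R\Gamma(Z,\mathcal{E}nd\,E_Z)=\bigoplus_{m\ge0}R\Gamma(\mathcal{E}nd(E)(m))\otimes\operatorname{Sym}^m k^n$$
is concentrated in degree zero. Grothendieck duality for the crepant resolution $Z\to\operatorname{Spec}R$ identifies this complex with its derived $R$-dual. It is therefore a maximal Cohen–Macaulay module. Hence $N=\Gamma(U,\rho^*E)$ is modifying.

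By Beilinson's theorem, $E$ is quasi-isomorphic to a bounded complex $K$ of sums of the bundles $\mathcal O(i)$, $2-n\le i\le1$. Choose $K$ minimal, so that its differentials have no non-zero constant entries. The copies of $\mathcal O(1)$ then form a subcomplex with zero differential.

All the other summands become acyclic after twisting by $-1$. So the multiplicity of $\mathcal O(1)$ in $K^q$ is $h^q=\dim H^q(E(-1))$.

Replace each $\mathcal O(i)$ by $D_i$, and let the entries of the differentials act by left multiplication. These entries are polynomials in the $x_a$, so we obtain a complex $C$ of $A$-modules. By Lemma 3.3,
$$C_{\mathfrak p}\cong\bigoplus_{q=0}^{n-1}P[-q]^{\oplus h^q}\quad\text{in }\mathcal S.\tag{4.2}$$

We claim that $C_{\mathfrak p}$ is quasi-isomorphic to $\tilde N_{\mathfrak p}$. Let $\mathbf C$ be the Rees complex of $C$, with the filtrations shifted so that the differential has degree zero. The restriction of $\mathbf C/\hbar$ to $U$ is $\rho^*K$.

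Thus $\mathbf C\otimes\mathcal A_m$ is locally the sum of a contractible complex and a projective module in degree zero. Its cohomology sheaves in degree zero form a lift of $N$, which we may take as the system $\mathcal N$ of §2. This gives a map $\varphi:H^0(\mathbf C)\to\mathbf N$.

By Lemma 2.1, the modules $H^i(\mathbf C)$ are small for $i\ne0$, and $\varphi$ modulo $\hbar$ is an isomorphism on $U$. Since $\mathbf N$ is $\hbar$-torsion free, the kernel and cokernel of $\varphi$ are small. The claim now follows from Lemma 3.1.

By (4.1), only one shift of $P$ modulo $2n-2$ occurs in $\tilde N_{\mathfrak p}$. The integers $0,\dots,n-1$ are distinct modulo $2n-2$. Hence (4.2) shows that at most one $h^q$ is non-zero. ∎

**Remark 4.2.1.** The equivalences in Theorem 1.3.1 are constructed after setting $\hbar=1$ and localizing. We have not shown that they come from filtered equivalences, which would be needed to deduce that the original NCCRs are derived equivalent.

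## References

[AG] M. Auslander, O. Goldman, *Maximal orders*, Trans. Amer. Math. Soc. 97 (1960).

[Bu] R.-O. Buchweitz, *Maximal Cohen–Macaulay modules and Tate cohomology*, Math. Surveys Monogr. 262, AMS, 2021.

[BLVdB] R.-O. Buchweitz, G. Leuschke, M. Van den Bergh, *Non-commutative desingularization of determinantal varieties I*, Invent. Math. 182 (2010).

[DK] R. Dehy, B. Keller, *On the combinatorics of rigid objects in 2-Calabi–Yau categories*, Int. Math. Res. Not. (2008).

[Ha] W. Hara, *Non-commutative crepant resolution of minimal nilpotent orbit closures of type A and Mukai flops*, Adv. Math. 318 (2017).

[HN] N. Hanihara, Y. Nakajima, *Non-commutative crepant resolutions via higher rank vector bundles*, arXiv:2611.35649.

[HX] W. Hu, C. Xi, *$\mathcal D$-split sequences and derived equivalences*, Adv. Math. 227 (2011).

[IW] O. Iyama, M. Wemyss, *On the noncommutative Bondal–Orlov conjecture*, J. Reine Angew. Math. 683 (2013).

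[Ka] D. Kaledin, *Derived equivalences by quantization*, Geom. Funct. Anal. 17 (2008).

[MVdB] I. Musson, M. Van den Bergh, *Invariants under tori of rings of differential operators and related topics*, Mem. Amer. Math. Soc. 136 (1998).

[ŠVdB] Š. Špenko, M. Van den Bergh, *Non-commutative resolutions of quotient singularities for reductive groups*, Invent. Math. 210 (2017).

[VdB1] M. Van den Bergh, *Differential operators on semi-invariants for tori and weighted projective spaces*, in Topics in Invariant Theory, Lecture Notes in Math. 1478, 1991.

[VdB2] M. Van den Bergh, *Non-commutative crepant resolutions*, in The Legacy of Niels Henrik Abel, Springer, 2004.
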